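\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,cite,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Values and zeros of the Lerch zeta-function]
{A short proof of Mine's theorems on the value-distribution and the zeros of the Lerch zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Under a Diophantine condition on the parameter, Mine obtained a rate of convergence for the value-distribution of the Lerch zeta-function, and an asymptotic formula with an error term for its zeros in strips to the right of the critical line.
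We give a short self-contained proof of both results.
They are deduced from a single comparison, in which the values of the function are perturbed by a small rotation-invariant random variable.
The argument also gives sharper error terms.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

\subsection{Value-distribution of the Riemann zeta-function}\label{s1.1}
Write $s=\sigma+it$.
On a vertical line to the right of $\sigma=1/2$, the values of the Riemann zeta-function $\zeta(s)$ obey a statistical law.
This was discovered by Bohr and Jessen \cite{BohrJessen}, and Jessen and Wintner \cite{JessenWintner} described the law of $\log\zeta(s)$ as an infinite convolution.
It can be used to count the solutions of $\zeta(s)=a$.

\begin{theorem}[Borchsenius--Jessen \cite{BorchseniusJessen}]\label{t1.1}
If $a \neq 0$ and $1/2<\sigma_1<\sigma_2<1$, then the number of solutions of $\zeta(s)=a$ with $\sigma_1<\sigma<\sigma_2$ and $0<t<T$ is asymptotic to a positive constant times $T$.
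\end{theorem}

Lamzouri, Lester and Radziwi{\l\l} \cite{LLR} proved that the discrepancy in the Bohr--Jessen theorem is $O((\log T)^{-\sigma})$ for $1/2<\sigma<1$.
They also showed that the error in Theorem \ref{t1.1} is $O(T(\log T)^{-\sigma_1/2}\log\log T)$.
Quantitative results of this type had been obtained by Guo \cite{GuoA, GuoB} for $\zeta'/\zeta$ and the zeros of $\zeta'$.
For a later development concerning linear combinations of $L$-functions, see Lamzouri and Lee \cite{LamzouriLee}.

\subsection{The Lerch zeta-function}\label{s1.2}
For $\lambda \in \mathbb{R}$ and $0<\alpha \leq 1$, the series
\[
L(\lambda,\alpha,s)=\sum_{n=0}^{\infty} \frac{e^{2\pi i \lambda n}}{(n+\alpha)^s}
\]
converges for $\sigma>1$.
Its analytic continuation is entire if $\lambda \notin \mathbb{Z}$, and otherwise has a simple pole at $s=1$ as its only singularity.
For a Borel set $B \subset \mathbb{C}$, put
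\[
P_{\sigma,T}(B)=\frac{1}{T} \operatorname{meas} \{ t \in [0,T] \mid L(\lambda,\alpha,\sigma+it) \in B \}.
\]
Garunk\v{s}tis and Laurin\v{c}ikas showed that $P_{\sigma,T}$ has a weak limit $P_\sigma$ as $T \to \infty$ when $\sigma>1/2$; see \cite{LG}.
We write $N(T,\sigma_1,\sigma_2)$ for the number of zeros of $L(\lambda,\alpha,s)$ with $\sigma_1<\sigma<\sigma_2$ and $0<t<T$, counted with multiplicity.
Mine \cite{Mine} studied these objects for the following class of parameters, which he showed to contain almost every $\alpha$.

\begin{defin}\label{d1.2}
A number $\alpha \in (0,1]$ belongs to $\mathfrak{S}$ if it has the two properties below.
\begin{enumerate}
\item \label{c1}
The numbers $\log(n+\alpha)$, $n \geq 0$, are linearly independent over $\mathbb{Q}$.
\item \label{c2}
For some $\Omega>0$, all large $X$ and all $N \geq 1$, every non-zero sum $\sum_{j=1}^{N} \epsilon_j \log(n_j+\alpha)$ with signs $\epsilon_j=\pm1$ and integers $0 \leq n_j \leq X$ has absolute value at least $X^{-\Omega N^2}$.
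\end{enumerate}
\end{defin}

In what follows, rectangles have sides parallel to the axes.
Densities are taken with respect to $|dz|=(2\pi)^{-1}dxdy$, where $z=x+iy$.

\begin{theorem}[{Mine \cite[Theorems 1.7 and 1.8]{Mine}}]\label{t1.3}
Suppose that $\lambda \in \mathbb{R}$, $\alpha \in \mathfrak{S}$ and $1/2<\sigma_1<\sigma_2<\infty$.
\begin{itemize}
\item[$(\mathrm{i})$]
For $\sigma>1/2$, the measure $P_\sigma$ has a smooth density $M_\sigma(z;\alpha)$.
If $\epsilon>0$, $T$ is large, $\sigma_1 \leq \sigma \leq \sigma_2$, and the sides of a rectangle $R$ are longer than $(\log T)^{-1/4+\epsilon}$, then
\[
P_{\sigma,T}(R)-P_\sigma(R) \ll (\operatorname{area}(R)+1)(\log T)^{-1/4+\epsilon}.
\]
\item[$(\mathrm{ii})$]
For some absolute $A>0$, the number $N(T,\sigma_1,\sigma_2)$ equals $C(\sigma_1,\sigma_2;\alpha)T+O(T(\log T)^{-A})$, where
\begin{equation}\label{e1.1}
C(\sigma_1,\sigma_2;\alpha)
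=\frac{1}{2\pi} \int_{\sigma_1}^{\sigma_2} \int_{\mathbb{C}} \log|z| \, \frac{\partial^2}{\partial \sigma^2} M_\sigma(z;\alpha) \,|dz| \,d\sigma.
\end{equation}
\end{itemize}
\end{theorem}

\subsection{Statements of results}\label{s1.3}
Our aim is a simpler proof of Theorem \ref{t1.3}.
We obtain it in the following stronger form.
In both statements we assume
\begin{equation}\label{e1.2}
\lambda \in \mathbb{R}, \quad \alpha \in \mathfrak{S}, \quad \tfrac12<\sigma_1<\sigma_2<\infty, \quad 0<A<\tfrac12 \min(\sigma_1,1),
\end{equation}
and the implied constants depend only on these five numbers.

\begin{theorem}\label{t1.4}
For $\sigma>1/2$, the measure $P_\sigma$ has a density $M_\sigma(z;\alpha) \geq 0$ which is smooth in $(\sigma,z)$ and independent of $\lambda$.
For all $T \geq 3$, all $\sigma \in [\sigma_1,\sigma_2]$ and all rectangles $R$,
\[
P_{\sigma,T}(R)=P_\sigma(R)+O\left((\log T)^{-A}\right).
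\]
\end{theorem}

\begin{theorem}\label{t1.5}
Define $C(\sigma_1,\sigma_2;\alpha)$ by \eqref{e1.1}.
For all $T \geq 3$,
\[
N(T,\sigma_1,\sigma_2)=C(\sigma_1,\sigma_2;\alpha)T+O\left(T(\log T)^{-A}\right).
\]
\end{theorem}

The value $A=1/4$ is always allowed in \eqref{e1.2}, and this case already implies Theorem \ref{t1.3}.

As in \cite{GuoB, LLR, Mine}, we pass from characteristic functions to the mean of $\log|L|$, and from there to the zeros.
The simplifications, compared with \cite{Mine}, are these.
\begin{itemize}
\item
We add to the values of $L$ a rotation-invariant random variable of modulus at most $\eta$.
This moves each value by at most $\eta$.
Since $\log|z|$ is harmonic, it leaves $\log|z|$ unchanged on average whenever $|z| \geq \eta$.
One smoothing therefore serves for both theorems.
It replaces the Beurling--Selberg functions of \cite[Section 4]{Mine}, and also the truncated logarithm and the bounds for its Fourier transform in \cite[Section 6.2]{Mine}.
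\item
All moments of $\log|L|$ are read off from the Poisson--Jensen formula.
The Landau-type lemma, the local counts of zeros and the coverings by discs of \cite[Section 6.1]{Mine} are not needed.
These moments let us count zeros with a smooth weight, so Littlewood's lemma and bounds for $\arg L$ are not needed either.
\item
The smoothness of $M_\sigma$ in $\sigma$ comes from Leibniz's rule, instead of the estimates in three complex variables of \cite[Section 5]{Mine}.
\item
One use of Plancherel's identity replaces both the approximate formula for $L$ and the Montgomery--Vaughan mean value theorem.
\end{itemize}

The individual tools are known, and our contribution is the way they are combined.
Lemma \ref{l2.1} adapts the proof of Gallagher's lemma \cite{Gallagher}.
Proposition \ref{p2.2} exploits the decay of Bessel factors as in \cite{JessenWintner}.
Theorem \ref{t3.1} is proved by the method of moments used in \cite{GuoA, LLR, Mine}.
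Smoothing by an independent summand is classical in probability theory \cite{BR}, as is radial smoothing in potential theory \cite{Ransford}.
The analogue of Lemma \ref{l5.2} for $\zeta(s)-a$ is in \cite{LLR}.
The use of the Poisson--Jensen formula together with the Laplacian of $\log|f|$ is borrowed from the theory of random analytic functions; see Kabluchko and Zaporozhets \cite{KZ}, and Nguyen and Vu \cite{NguyenVu} for a related scheme.
No result of \cite{Mine} is used.
Some auxiliary estimates there allow $\sigma$ to tend to $1/2$ with $T$; we neither need nor reprove them.

\vspace{\baselineskip}

Section \ref{s2} gives a mean square estimate and constructs the density function.
The comparison of the perturbed values is made in Section \ref{s3}.
Theorems \ref{t1.4} and \ref{t1.5} are deduced from it in Sections \ref{s4} and \ref{s5}.

\vspace{\baselineskip}

From now on we assume \eqref{e1.2}, and fix $b$, $\delta$, $\kappa$ in terms of $\sigma_1$ and $A$ so that
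\[
\tfrac12<b<\min(\sigma_1,1), \qquad A<\delta<\kappa<b/2.
\]
We put
\[
d=(\sigma_1-b)/3, \qquad I=[\sigma_1-d,\sigma_2+d], \qquad c=\sigma_2+d+3,
\]
so that $\min I=b+2d$.
Unless stated otherwise, estimates are uniform for $\sigma \in I$.
Their constants may depend on the data \eqref{e1.2} and on fixed orders or exponents $m$, $K$, $p$.
Both theorems are trivial for bounded $T$ as far as the error terms are concerned, so we take $T$ large.
We abbreviate
\[
L(s)=L(\lambda,\alpha,s), \quad \ell=\log T, \quad r_n=(n+\alpha)^{-\sigma}, \quad \psi_w(z)=\exp(i\RE(\overline{w}z)).
\]

\section{Preliminaries}\label{s2}

\subsection{A mean square estimate}\label{s2.1}
Let $L_X(s)$ be the sum of the terms with $0 \leq n \leq X$ in the series for $L(s)$.

\begin{lemma}\label{l2.1}
Uniformly for $1 \leq X \leq T$ and $b \leq \sigma \leq 2c$,
\[
\int_{1/2}^{T} |L(\sigma+it)-L_X(\sigma+it)|^2 \,dt \ll T X^{1-2\sigma}.
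\]
In particular, taking $X=1$, we have $\int_{1/2}^{T} |L(\sigma+it)|^2 \,dt \ll T$.
\end{lemma}

\begin{proof}
Put $a=1$ if $\lambda \in \mathbb{Z}$, and $a=0$ otherwise.
Let $\nu$ be the measure consisting of the masses $e^{2\pi i \lambda n}$ at the points $n+\alpha$ with $n>X$, minus $a$ times Lebesgue measure on $(X,\infty)$.
Every bounded interval has $\nu$-measure $O(1)$: sum a geometric progression if $a=0$, and count integers if $a=1$.
Hence $H(x)=\nu((x,e^{1/T}x])$ is bounded, and it vanishes near $0$.
For $\sigma>1$, Fubini's theorem gives
\[
\int_{0}^{\infty} H(x) x^{-s-1} \,dx=\frac{e^{s/T}-1}{s} F(s),
\qquad
F(s)=L(s)-L_X(s)-\frac{aX^{1-s}}{s-1}.
\]
This identity extends to $\sigma>0$ by analytic continuation.
For $0 \leq t \leq T$, the factor $(e^{s/T}-1)/s=\int_0^{1/T} e^{su}\,du$ has real part at least $(\cos 1)/T$.
By Plancherel's identity and the bound $|H(x)|^2 \ll |H(x)| \leq |\nu|((x,e^{1/T}x])$,
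\[
\int_{0}^{T} |F(\sigma+it)|^2 \,dt
\ll T^2 \int_{0}^{\infty} \frac{|H(x)|^2}{x^{2\sigma+1}} \,dx
\ll T \int \frac{d|\nu|(y)}{y^{2\sigma}}
\ll T X^{1-2\sigma}.
\]
The term $aX^{1-s}/(s-1)$ contributes $O(X^{2-2\sigma})$ to the integral in the lemma, which is acceptable because $X \leq T$.
\end{proof}

\subsection{The density function}\label{s2.2}
Let $\xi_0,\xi_1,\ldots$ be independent and uniformly distributed on the unit circle.
The series $Y_\sigma=\sum_{n \geq 0} r_n \xi_n$ converges in mean square, and orthogonality gives
\begin{equation}\label{e2.1}
\E|Y_\sigma|^2 \ll 1, \qquad \E\Big|\sum_{n>X} r_n \xi_n\Big|^2 \ll X^{1-2\sigma} \quad (X \geq 1).
\end{equation}
The characteristic function of $\xi_0$ is $J(w)=\E\psi_w(\xi_0)=J_0(|w|)$, where the Bessel function $J_0$ satisfies the classical bound $J_0(x) \ll (1+x)^{-1/2}$ for $x \geq 0$.
The characteristic function of $Y_\sigma$ is
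\[
\widetilde{M}_\sigma(w)=\E\psi_w(Y_\sigma)=\prod_{n=0}^{\infty} J(r_n w).
\]

\begin{proposition}\label{p2.2}
The variable $Y_\sigma$ has a density $M_\sigma(z;\alpha)$ which is smooth in $(\sigma,z)$.
For all integers $m,K \geq 0$,
\begin{equation}\label{e2.2}
\frac{\partial^m}{\partial \sigma^m} M_\sigma(z;\alpha) \ll (1+|z|)^{-K}.
\end{equation}
\end{proposition}

\begin{proof}
Put $q_n=(n+1)^{-b}$ and $W=1+|w|$.
We differentiate with respect to $\sigma$, $\RE w$ and $\IM w$.
Since $\min I>b$, the function $r_n w$ and each of its derivatives are $O(q_nW)$.
All derivatives of $J$ are bounded because $|\xi_0|=1$, and $\nabla J(w) \ll |w|$ because $J$ is even.
By the chain rule, a derivative of $J(r_nw)$ of order $j \geq 1$ is a finite sum of terms, each the product of a $k$-th derivative of $J$ and $k$ derivatives of coordinates of $r_nw$, where $1 \leq k \leq j$.
It is therefore $O(q_n^2W^{2j})$.
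For $k=1$, the second factor $q_n$ comes from $\nabla J(r_nw)$.

Now take a derivative of order $m \geq 0$ of $\prod_{n \leq X} J(r_nw)$, where $X \geq m+K$.
In each term of Leibniz's rule, at most $m$ factors are differentiated.
The others have modulus at most $1$.
At least $K$ of them have $n<m+K$, and each of these is $O(W^{-1/2})$.
So the derivative is
\[
\ll W^{2m-K/2} \Big(1+\sum_{n \geq 0} q_n^2\Big)^m \ll W^{2m-K/2},
\]
uniformly in $X$.
By the Arzel\`a--Ascoli theorem, the limit $\widetilde{M}_\sigma(w)$ is smooth and obeys the same bounds.
As $K$ is arbitrary, all its derivatives decay faster than any power of $W$.
By Fourier inversion, $Y_\sigma$ has the density
\[
M_\sigma(z;\alpha)=\int_{\mathbb{C}} \widetilde{M}_\sigma(w) \psi_w(-z) \,|dw|.
\]
Differentiation under the integral sign shows that it is smooth, and integration by parts gives \eqref{e2.2}.
\end{proof}

\section{Mean values of the Lerch zeta-function}\label{s3}
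Let $\tau$ be uniformly distributed on $[c,T]$, and put
\[
Y_{\sigma,T}=L(\sigma+i\tau), \qquad \eta=\ell^{-\delta}.
\]
Let $Z$ be independent of $\tau$ and of the $\xi_n$, with a fixed smooth rotation-invariant density supported in the unit disc.
We compare $Y_{\sigma,T}$ with $Y_\sigma$ in two steps.

\begin{theorem}\label{t3.1}
Uniformly for $|w| \leq \ell^\kappa$,
\[
\E\psi_w(Y_{\sigma,T})=\widetilde{M}_\sigma(w)+O(\ell^{-5}).
\]
\end{theorem}

\begin{theorem}\label{t3.2}
Uniformly over Borel functions $g$ with $|g(z)| \leq |z|+|z|^{-1}$ for $z \neq 0$,
\[
\E g(Y_{\sigma,T}+\eta Z)=\E g(Y_\sigma+\eta Z)+O(\ell^{-1}).
\]
\end{theorem}

Theorem \ref{t3.2} requires no regularity of $g$.
We shall apply it to indicator functions and to $\log|z|$.

\begin{proof}[Proof of Theorem \ref{t3.2} assuming Theorem \ref{t3.1}]
The variables $Y_{\sigma,T}+\eta Z$ and $Y_\sigma+\eta Z$ have bounded densities, say $D_T$ and $D$.
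Since $Z$ has a smooth density of compact support, $\E\psi_w(\eta Z) \ll (\eta|w|)^{-K}$ for every $K$.
Fourier inversion gives, for all $z$,
\begin{align*}
|D_T(z)-D(z)|
&\leq \int_{\mathbb{C}} \big|\E\psi_w(Y_{\sigma,T})-\widetilde{M}_\sigma(w)\big| \, |\E\psi_w(\eta Z)| \,|dw| \\
&\ll \ell^{2\kappa-5}+\ell^{2\kappa-K(\kappa-\delta)} \ll \ell^{-4},
\end{align*}
on splitting the integral at $|w|=\ell^\kappa$ and fixing $K$ large.
The integral of $|g|$ over $|z| \leq \ell$ is $O(\ell^3)$, so this disc contributes $O(\ell^{-1})$ to $\int g\,(D_T-D)\,|dz|$.
Outside the disc we have $|g(z)| \leq 2|z|^2/\ell$.
Both densities have second moment $O(1)$ by Lemma \ref{l2.1} and \eqref{e2.1}, so this region also contributes $O(\ell^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3.1}]
Take
\[
X=\ell^{6/(b-1/2)}, \qquad N=2\lceil \ell^{1/2}/\log \ell \rceil.
\]
Then $N^2 \log X=o(\log T)$, and $|w|^{1/b}=o(N)$ because $\kappa<b/2$.
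Put $\chi_n=e^{2\pi i \lambda n}(n+\alpha)^{-i\tau}$ and
\[
U=\sum_{n \leq X} r_n \RE(\overline{w}\chi_n), \qquad V=\sum_{n \leq X} r_n \RE(\overline{w}\xi_n).
\]
The function $\psi_w$ has Lipschitz constant $|w|$.
By Lemma \ref{l2.1} and \eqref{e2.1}, we may thus replace $\E\psi_w(Y_{\sigma,T})$ and $\widetilde{M}_\sigma(w)$ by $\E e^{iU}$ and $\E e^{iV}$, with an error $\ll |w|X^{1/2-\sigma} \leq \ell^{-5}$.

For $k \leq N$, integers $0 \leq n_j \leq X$ and signs $\epsilon_j=\pm 1$, we claim that
\begin{equation}\label{e3.1}
\E\prod_{j=1}^{k} \chi_{n_j}^{\epsilon_j}=\E\prod_{j=1}^{k} \xi_{n_j}^{\epsilon_j}+O\big(T^{-1}X^{\Omega N^2}\big).
\end{equation}
If every index occurs equally often with each sign, both products are identically $1$.
Otherwise the expectation on the right is $0$, and $\omega=\sum_j \epsilon_j \log(n_j+\alpha)$ is non-zero by condition \eqref{c1} of Definition \ref{d1.2}.
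The left-hand side then has modulus at most $2/((T-c)|\omega|)$, and condition \eqref{c2} proves \eqref{e3.1}.

Write $\RE(\overline{w}\chi_n)=(\overline{w}\chi_n+w\chi_n^{-1})/2$, do the same for $\xi_n$, and expand the $k$-th powers.
Since $|w|\sum_{n \leq X} r_n \leq X^2$ for large $T$, we obtain
\[
\E U^k-\E V^k \ll T^{-1}X^{\Omega N^2+2N} \ll T^{-1/2}
\]
uniformly for $0 \leq k \leq N$.
As $N$ is even, $|e^{ix}-\sum_{k<N}(ix)^k/k!| \leq x^N/N!$ for real $x$.
Therefore
\begin{equation}\label{e3.2}
\E e^{iU}-\E e^{iV} \ll T^{-1/2}+\E V^N/N!.
\end{equation}

It remains to bound the last term.
The variable $\RE\xi_0$ is symmetric and $1<1/b<2$, so for $x \geq 0$ we have
\[
\E \exp(x\RE\xi_0) \leq \cosh x \leq \exp(\min(x,x^2)) \leq \exp(x^{1/b}).
\]
Also $\sum_{n} r_n^{1/b} \ll 1$, because $\min I>b$.
By symmetry and independence,
\[
\frac{\E V^N}{N!} \leq 2^{-N}\E\cosh(2V)=2^{-N}\E e^{2V}
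\leq 2^{-N}\exp\Big(\sum_{n \geq 0}(2|w|r_n)^{1/b}\Big)=2^{-N+o(N)}.
\]
Hence the right-hand side of \eqref{e3.2} is $O(\ell^{-5})$.
\end{proof}

\section{Proof of Theorem \ref{t1.4}}\label{s4}
For a Borel set $B \subset \mathbb{C}$, let $B^r=\{z \mid \dist(z,B) \leq r\}$.
Since $|Z| \leq 1$, Theorem \ref{t3.2} for the indicator function of $B^\eta$ gives
\begin{equation}\label{e4.1}
\PP(Y_{\sigma,T} \in B)
\leq \PP(Y_{\sigma,T}+\eta Z \in B^\eta)
\leq \PP(Y_\sigma \in B^{2\eta})+O(\ell^{-1}),
\end{equation}
uniformly in $B$.

\begin{proof}[Proof of Theorem \ref{t1.4}]
We have $P_{\sigma,T}(B)=\PP(Y_{\sigma,T} \in B)+O(1/T)$ uniformly in $B$.
By Theorem \ref{t3.1} and L\'evy's continuity theorem, $P_{\sigma,T}$ converges weakly to the law of $Y_\sigma$.
This law is therefore $P_\sigma$, and it does not involve $\lambda$.
The interval $[\sigma_1,\sigma_2]$ was arbitrary, so Proposition \ref{p2.2} proves the first assertion for every $\sigma>1/2$.

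Apply \eqref{e4.1} to $R$ and to its complement.
This yields
\[
|P_{\sigma,T}(R)-P_\sigma(R)| \leq P_\sigma\big((\partial R)^{2\eta}\big)+O(\ell^{-1}).
\]
The set $(\partial R)^{2\eta}$ lies in four horizontal or vertical strips of width $4\eta$.
By \eqref{e2.2} with $m=0$ and $K=2$, each strip has $P_\sigma$-measure $O(\eta)$.
Since $\ell^{-1} \leq \eta \leq \ell^{-A}$, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{t1.5}}\label{s5}
Put
\[
\phi(\sigma)=\E\log|Y_\sigma|=\int_{\mathbb{C}} \log|z| \, M_\sigma(z;\alpha) \,|dz|.
\]
By \eqref{e2.2}, we may differentiate under the integral sign any number of times.
Thus $\phi$ is smooth, and \eqref{e1.1} reads
\begin{equation}\label{e5.1}
C(\sigma_1,\sigma_2;\alpha)=\frac{1}{2\pi}\int_{\sigma_1}^{\sigma_2} \phi''(\sigma) \,d\sigma.
\end{equation}
The zeros will be counted by means of the following formula.

\begin{proposition}\label{p5.1}
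We have $\E\log|Y_{\sigma,T}|=\phi(\sigma)+O(\ell^{-2A})$.
\end{proposition}

To remove the perturbation $\eta Z$ from the logarithm, we first bound the moments of $\log|L|$.

\subsection{Moments of the logarithm of the Lerch zeta-function}\label{s5.1}
We recall the Poisson--Jensen formula \cite[Theorem 1.1]{Hayman}.
Let $f \not\equiv 0$ be holomorphic near the closed unit disc, and let $\rho$ run over its zeros in the open disc, with multiplicity.
Then, for $|z|<1$,
\begin{equation}\label{e5.2}
\log|f(z)|=\int_{0}^{2\pi} \frac{1-|z|^2}{|e^{i\theta}-z|^2} \log|f(e^{i\theta})| \,\frac{d\theta}{2\pi}-\sum_{\rho} G(z,\rho),
\end{equation}
where
\[
G(z,\rho)=\log\left|\frac{1-\overline{\rho}z}{z-\rho}\right|
=\frac12 \log\left(1+\frac{(1-|z|^2)(1-|\rho|^2)}{|z-\rho|^2}\right) \geq 0.
\]

\begin{lemma}\label{l5.2}
For each fixed $p \geq 1$,
\[
\int_{c}^{T} \big|\log|L(\sigma+it)|\big|^p \,dt \ll T.
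\]
\end{lemma}

\begin{proof}
For $c \leq y \leq T$, the function $f(z)=L(c+iy+(c-b)z)$ is holomorphic near the closed unit disc.
Since $c \geq 3$ and $\alpha \leq 1$,
\[
|f(0)| \geq \alpha^{-c}\Big(1-\sum_{n \geq 1}(1+n/\alpha)^{-c}\Big) \geq 2-\zeta(3)>\frac12.
\]
The points $\sigma+it$ with $|t-y| \leq d$ correspond to a segment $\Gamma$ in the $z$-plane.
As $b+2d \leq \sigma \leq c$, it lies in $|z| \leq r$, where $r=1-d/(c-b)<1$.

We claim that $\|G(\cdot,\rho)\|_{L^p(\Gamma)} \ll G(0,\rho)=\log(1/|\rho|)$ for $0<|\rho|<1$.
If $|\rho| \geq (1+r)/2$, the second expression for $G$ gives $G(z,\rho) \ll 1-|\rho| \leq G(0,\rho)$ on $\Gamma$.
Otherwise $G(0,\rho) \gg 1$, while $G(z,\rho) \leq \log(2/|z-\rho|)$ has norm $O(1)$ in $L^p(\Gamma)$.
This proves the claim.

The Poisson kernel in \eqref{e5.2} is $O(1)$ on $\Gamma$, so Minkowski's inequality gives
\begin{align*}
\big\|\log|f|\big\|_{L^p(\Gamma)}
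&\ll \int_{0}^{2\pi} \big|\log|f(e^{i\theta})|\big| \,\frac{d\theta}{2\pi}+\sum_{\rho} G(0,\rho) \\
&=2\int_{0}^{2\pi} \log^+|f(e^{i\theta})| \,\frac{d\theta}{2\pi}-\log|f(0)|.
\end{align*}
Here $\log^+x=\max(\log x,0)$, and the equality is \eqref{e5.2} at $z=0$.
We have $-\log|f(0)|<\log 2$ and $(\log^+x)^p \ll x^2$.
Hence, by H\"older's inequality,
\[
\int_{y-d}^{y+d} \big|\log|L(\sigma+it)|\big|^p \,dt
\ll 1+\int_{0}^{2\pi} |L(c+iy+(c-b)e^{i\theta})|^2 \,d\theta.
\]
Integrate over $c \leq y \leq T$.
The left-hand side becomes at least $d$ times the integral in the lemma.
On the right, for each $\theta$, the argument of $L$ traces a vertical segment with real part in $[b,2c]$ and imaginary part in $[1/2,2T]$.
The total is $O(T)$ by Lemma \ref{l2.1}.
\end{proof}

\subsection{Proof of Proposition \ref{p5.1}}\label{s5.2}
The mean of $\log|\cdot|$ over the circle with centre $z$ and radius $r$ is $\log\max(|z|,r)$.
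Since $Z$ is rotation-invariant and $\eta|Z| \leq \eta \leq 1$, every $z \neq 0$ satisfies
\begin{equation}\label{e5.3}
0 \leq \E\log|z+\eta Z|-\log|z| \leq 1_{\{|z| \leq \eta\}} \big|\log|z|\big|.
\end{equation}

\begin{proof}[Proof of Proposition \ref{p5.1}]
Fix $p$ so large that $\delta(1-1/p) \geq A$.
For both $Y=Y_\sigma$ and $Y=Y_{\sigma,T}$, we have
\[
\PP(|Y| \leq \eta) \ll \eta^2, \qquad \E\big|\log|Y|\big|^p \ll 1.
\]
For $Y_\sigma$, these bounds follow from \eqref{e2.2}.
For $Y_{\sigma,T}$, the first follows from \eqref{e4.1}, \eqref{e2.2} and $\ell^{-1} \leq \eta^2$, and the second is Lemma \ref{l5.2}.
In both cases, \eqref{e5.3} and H\"older's inequality give
\[
\E\log|Y+\eta Z|-\E\log|Y| \ll \eta^{2(1-1/p)} \leq \ell^{-2A}.
\]
Theorem \ref{t3.2} with $g(z)=\log|z|$ now proves the proposition, as $2A<1$.
\end{proof}

\subsection{Completion of the proof}\label{s5.3}
The distributional Laplacian of the logarithm of the modulus of a non-zero holomorphic function is $2\pi$ times the counting measure of its zeros \cite[Theorem 3.7.8]{Ransford}.
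Thus, for smooth $u$ and $v$ with compact supports in $\mathbb{R}$ and $(0,\infty)$ respectively,
\begin{equation}\label{e5.4}
2\pi \sum_{\beta+i\gamma} u(\beta)v(\gamma)
=\iint \big(u''(\sigma)v(t)+u(\sigma)v''(t)\big) \log|L(\sigma+it)| \,dt\,d\sigma,
\end{equation}
where $\beta+i\gamma$ runs over the zeros of $L$ with multiplicity.

\begin{proof}[Proof of Theorem \ref{t1.5}]
Put $h=\ell^{-A}$, and let $u$ and $v$ be smooth functions with
\begin{gather*}
1_{[\sigma_1+h,\sigma_2-h]} \leq u \leq 1_{[\sigma_1-h,\sigma_2+h]}, \qquad \int |u''(\sigma)| \,d\sigma \ll h^{-1}, \\
1_{[c+1,T-1]} \leq v \leq 1_{(c,T)}, \qquad v'' \ll 1.
\end{gather*}
For large $T$, the support of $u$ lies in $I$.
By the Cauchy--Schwarz inequality and Lemma \ref{l5.2} with $p=2$, the integral of $\big|\log|L(\sigma+it)|\big|$ over $[c,c+1] \cup [T-1,T]$ is $O(T^{1/2})$.
Together with Proposition \ref{p5.1}, this gives
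\begin{gather*}
\int v(t)\log|L(\sigma+it)| \,dt=T\phi(\sigma)+O(Th^2), \\
\int v''(t)\log|L(\sigma+it)| \,dt \ll T^{1/2}.
\end{gather*}
Insert these estimates into \eqref{e5.4} and integrate by parts twice in $\sigma$.
Since $\phi''$ is bounded on $I$, we obtain from \eqref{e5.1} that
\begin{align*}
\sum_{\beta+i\gamma} u(\beta)v(\gamma)
&=\frac{T}{2\pi}\int u(\sigma)\phi''(\sigma) \,d\sigma+O(Th) \\
&=C(\sigma_1,\sigma_2;\alpha)T+O(Th).
\end{align*}
We may choose $u \leq 1_{(\sigma_1,\sigma_2)}$, and then the sum is at most $N(T,\sigma_1,\sigma_2)$.
This is the required lower bound.
We may also choose $u \geq 1_{[\sigma_1,\sigma_2]}$.
Then the sum is at least $N(T-1,\sigma_1,\sigma_2)-O(1)$, because only finitely many zeros satisfy $\sigma_1 \leq \beta \leq \sigma_2$ and $0<\gamma \leq c+1$.
Replacing $T$ by $T+1$ gives the upper bound.
\end{proof}

\end{document}
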